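# Universal bounds for the Stokes resistance of bodies of arbitrary shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Stokes resistance matrix of every compact set in $\mathbb R^3$ lies between one and four times its Newtonian capacity. Hence no rigid body has a drag anisotropy larger than four, and the divergence-free capacity is equivalent to the classical one. The resistance to rotation and the intrinsic viscosity are likewise comparable to their electrostatic counterparts, with explicit constants independent of the shape. The proof tests the minimum dissipation principle with the current of two harmonic functions vanishing on the body. Its vorticity is controlled by the Alt–Caffarelli–Friedman monotonicity formula.

## 1 Introduction

A rigid particle enters the macroscopic description of a dilute suspension through a few coefficients. Its resistance to translation and rotation governs sedimentation and diffusion, and its response to a strain governs the effective viscosity. These coefficients are explicit for ellipsoids and a few other shapes (see e.g. [HB65, KK91]). For general bodies they can be estimated by comparison with inscribed and circumscribed ones [HP56], but this says little about thin, branched or porous particles.

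For such particles it is common to replace the Stokes equations by the Laplace equation. Hubbard and Douglas [HD93] proposed that the hydrodynamic radius of any body is close to its electrostatic radius. Douglas and Garboczi [DG95] proposed that the intrinsic viscosity is nearly proportional to the mean electric polarizability. Both relations rest on formal averaging and on computed examples. Rigorous lower bounds for the resistance in terms of the capacity go back to Weinberger [We72].

The difficulty lies in the upper bounds. They require a divergence-free field with prescribed values on the body and with energy comparable to that of the harmonic extension. The standard construction corrects the divergence by a Bogovskiĭ operator in the fluid domain (see e.g. [ADM06]). The norm of this operator depends on the geometry and degenerates in narrow gaps and nearly closed cavities. Maz'ya [Ma18] asks whether the capacity defined with divergence-free fields is equivalent to the classical capacity. A closely related question is whether the ratio of the largest to the smallest drag coefficient of a body can be arbitrarily large. This ratio tends to two for a long rod, and it is the basis of drag-based propulsion [LP09].

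In this paper we answer both questions, and we prove the relations of [HD93] and [DG95] up to universal constants. We are not aware of earlier shape-independent bounds of this kind.

The argument never solves the divergence equation. If $v$ and $w$ are harmonic in the fluid and vanish on the body, then the current from Green's second identity,
$$U=v\nabla w-w\nabla v,$$
is divergence free and satisfies the full no-slip condition. Its vorticity $2\nabla v\times\nabla w$ contains no second derivatives. The energy of $U$ is quartic in $v$ and $w$, and both gradients may be very large near the body. However, at any given point some linear combination of $v$ and $w$ vanishes. The two-phase monotonicity formula of Alt, Caffarelli and Friedman [ACF84] bounds the gradient of this combination at that point by its gradient at infinity. This reduces the quartic energy to a quadratic one.

### 1.1 Statement of the main results

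We set the viscosity equal to one and write
$$\dot H^1=\{u\in L^6(\mathbb R^3):\nabla u\in L^2(\mathbb R^3)\}$$
for both scalar and vector fields. Matrices carry the Frobenius norm, and integrals are over $\mathbb R^3$ unless indicated otherwise.

Let $K\subset\mathbb R^3$ be compact. "Near $K$" means almost everywhere in some neighbourhood of $K$. For a scalar or vector-valued affine function $a$ and a divergence-free affine vector field $\ell$, define
$$\mathcal C_K(a)=\inf\Big\{\int|\nabla\varphi|^2:\ \varphi\in\dot H^1,\ \varphi=a\text{ near }K\Big\},$$
$$\mathcal R_K(\ell)=\inf\Big\{\int|\nabla u|^2:\ u\in\dot H^1,\ \operatorname{div}u=0,\ u=\ell\text{ near }K\Big\}.$$
Both are squared distances to linear subspaces of a Hilbert space, hence nonnegative quadratic forms. Clearly
$$\mathcal R_K(\ell)\ge \mathcal C_K(\ell)=\sum_{i=1}^3\mathcal C_K(\ell_i).\tag{1.1}$$
If $K$ is a smooth body and $\ell$ is a rigid motion, then $\mathcal R_K(\ell)$ is the power dissipated by the Stokes flow that this motion generates.

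The capacity and the symmetric resistance matrix $R_K$ are given by
$$\operatorname{cap}K=\mathcal C_K(1),\qquad V\cdot R_KV=\mathcal R_K(V)\quad\text{for }V\in\mathbb R^3 .$$
A ball of radius $r$ has $\operatorname{cap}K=4\pi r$ and $R_K=6\pi r\,\mathrm{Id}$.

**Theorem 1.1.** *Let $K\subset\mathbb R^3$ be compact. The following statements hold in every Cartesian coordinate system.*

*(i) The resistance matrix satisfies*
$$(\operatorname{cap}K)\,\mathrm{Id}\le R_K\le4(\operatorname{cap}K)\,\mathrm{Id},\qquad \operatorname{tr}R_K\le8\operatorname{cap}K .$$

*(ii) The rotation $\ell=x_1e_2-x_2e_1$ satisfies $\mathcal R_K(\ell)\le8\,\mathcal C_K(\ell)$. Every rigid motion $\ell=V+\omega\times x$ satisfies*
$$\mathcal C_K(\ell)\le\mathcal R_K(\ell)\le12\,\mathcal C_K(\ell).$$

*(iii) The extensional flow $\ell=x_2e_1+x_1e_2$ satisfies*
$$\mathcal C_K(\ell)\le\mathcal R_K(\ell)\le144\,\mathcal C_K(\ell).$$

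To state the physical consequences, assume $\operatorname{cap}K>0$. The electrostatic radius $r_c$ and the hydrodynamic radius $r_h$ are defined by
$$r_c=\frac{\operatorname{cap}K}{4\pi},\qquad\frac1{6\pi r_h}=\frac13\operatorname{tr}R_K^{-1}.$$
The symmetric polarizability matrix $P$ and the mean polarizability $\alpha$ are defined by
$$e\cdot Pe=\min_{c\in\mathbb R}\mathcal C_K(e\cdot x+c),\qquad\alpha=\tfrac13\operatorname{tr}P .$$
Finally, let $E_1,\dots,E_5$ be an orthonormal basis of the symmetric tracefree matrices, and set
$$\eta=\frac1{10}\sum_{k=1}^5\min_{V}\mathcal R_K(E_kx+V),\qquad 
\eta_\infty=\frac1{10}\sum_{k=1}^5\min_{V,\omega}\mathcal R_K(E_kx+V+\omega\times x).$$
These are the orientation-averaged increments of the viscosity per unit number density, for force-free particles. In $\eta$ the particle does not rotate, which corresponds to dominant rotational Brownian motion. In $\eta_\infty$ it is torque free. For a ball, $\alpha=3|K|$ and $\eta=\eta_\infty=\frac52|K|$, which is Einstein's coefficient.

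**Corollary 1.2.** *Let $K\subset\mathbb R^3$ be compact with $\operatorname{cap}K>0$.*

*(i) The ratio of any two eigenvalues of $R_K$ is at most $4$. The angle between a velocity $V\ne0$ and the force $R_KV$ is at most $\arccos\frac45$.*

*(ii) The two radii satisfy $r_c\le r_h\le\frac{16}9r_c$.*

*(iii) The viscosity coefficients satisfy $\frac12\alpha\le\eta\le72\,\alpha$ and $\frac15\alpha\le\eta_\infty\le72\,\alpha$.*

We comment on the scope of these statements.

- Nothing is assumed about the regularity or topology of $K$. It may be a fractal aggregate, or a rigid array of arbitrarily many obstacles with no separation condition.

- We do not determine the optimal constants. A disk of radius $r$ has capacity $8r$ and broadside resistance $16r$ (see [HB65]), so the best constant in the upper bound for $R_K$ lies in $[2,4]$. Our results also do not establish the accuracy of a few percent observed in [HD93, DG95].

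- The test fields in $\mathcal R_K$ may be taken smooth and compactly supported without changing the infimum. One mollifies, cuts off at a large radius, and corrects the divergence in an annulus. Thus Theorem 1.1(i) gives the equivalence of the divergence-free and the classical capacity.

- All of $K$ must follow the same affine field. For two balls approaching each other across a gap of width $\delta$, the Stokes energy is of order $1/\delta$, whereas the harmonic energy is of order $\log(1/\delta)$.

## 2 Proof of Corollary 1.2

Write $R=R_K$ and $c=\operatorname{cap}K$.

The bound on the eigenvalues in item (i) is immediate from Theorem 1.1(i). Moreover $(R-c\,\mathrm{Id})(4c\,\mathrm{Id}-R)\ge0$, so that
$$4c\,|RV|\,|V|\le|RV|^2+4c^2|V|^2\le5c\,V\cdot RV .$$
This is the bound on the angle.

For item (ii), the inequality between the arithmetic and harmonic means, Theorem 1.1(i) and Lemma 4.3 below give
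$$\frac9{8c}\le\frac9{\operatorname{tr}R}\le\operatorname{tr}R^{-1}\le\frac2c .$$
The claim follows because $r_h/r_c=2/(c\operatorname{tr}R^{-1})$.

We turn to item (iii). The minimizing constant in the definition of $P$ is linear in $e$. We can therefore choose the origin so that
$$\mathcal C_K(e\cdot x)=e\cdot Pe\qquad\text{for all }e\in\mathbb R^3 .$$
Let $q(E)=\min_V\mathcal R_K(Ex+V)$. This is a quadratic form on the symmetric tracefree matrices, and its trace is $10\eta$. For orthonormal vectors $e,f$, the matrix $E_{e,f}=(e\otimes f+f\otimes e)/\sqrt2$ has norm one. Theorem 1.1(iii) yields
$$q(E_{e,f})\le72\,(e\cdot Pe+f\cdot Pf).$$
We average over all rotations of the pair $(e,f)$. The right side has average $144\alpha$. Since $SO(3)$ acts irreducibly on the symmetric tracefree matrices, the left side has average $\frac15\operatorname{tr}q=2\eta$. Hence $\eta_\infty\le\eta\le72\alpha$.

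For the lower bounds, choose axes in which $P=\operatorname{diag}(P_1,P_2,P_3)$. By (1.1), every tracefree matrix $A$ and every $V$ satisfy
$$\mathcal R_K(Ax+V)\ge\sum_{i,j}P_jA_{ij}^2\ge\sum_jP_jA_{jj}^2 .\tag{2.1}$$
For each $j$ we have
$$\sum_{k,i}(E_k)_{ij}^2=\tfrac53,\qquad\sum_k(E_k)_{jj}^2=\tfrac23 .$$
The first inequality in (2.1) therefore gives $10\eta\ge\frac53\operatorname{tr}P=5\alpha$. Adding a skew matrix to $E_k$ does not change its diagonal, so the second gives $10\eta_\infty\ge\frac23\operatorname{tr}P=2\alpha$. ∎

## 3 Proof of Theorem 1.1

All lower bounds follow from (1.1). For the upper bounds we construct test fields on smooth neighbourhoods of $K$.

We call $B$ a *smooth body* if it is the closure of a nonempty bounded open set with smooth boundary and $\Omega=\mathbb R^3\setminus B$ is connected. The set $B$ itself may be disconnected.

For a scalar affine function $a$, let $\varphi_a$ be the continuous function that equals $a$ on $B$, is harmonic in $\Omega$, and tends to zero at infinity. By the classical theory of the exterior Dirichlet problem, $\varphi_a$ is smooth on $\overline\Omega$ and
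$$|\nabla^k\varphi_a(x)|=O(|x|^{-1-k})\qquad\text{as }|x|\to\infty,\quad k=0,1,2.\tag{3.1}$$
Set
$$w_a=a-\varphi_a .$$
This function depends linearly on $a$. It is globally Lipschitz, vanishes on $B$, and is harmonic in $\Omega$.

**Proposition 3.1.** *For scalar affine functions $a,b$, let*
$$u_{a,b}=(a\nabla b-b\nabla a)-(w_a\nabla w_b-w_b\nabla w_a).$$
*Then $u_{a,b}\in\dot H^1$, $\operatorname{div}u_{a,b}=0$, and $u_{a,b}=a\nabla b-b\nabla a$ on $B$. Moreover,*
$$\int|\nabla u_{a,b}|^2=4\int\big|\nabla a\times\nabla b-\nabla w_a\times\nabla w_b\big|^2 .\tag{3.2}$$

*Proof.* The field $U=w_a\nabla w_b-w_b\nabla w_a$ is smooth on $\overline\Omega$. It vanishes on $\partial\Omega$ and in $B$. Hence it is locally Lipschitz on $\mathbb R^3$, and its distributional derivatives are its pointwise ones. In $\Omega$ and in the interior of $B$,
$$\operatorname{div}U=w_a\Delta w_b-w_b\Delta w_a=0,\qquad\operatorname{curl}U=2\nabla w_a\times\nabla w_b .$$
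The same computation applies to $a\nabla b-b\nabla a$. Expanding the definition gives
$$u_{a,b}=a\nabla\varphi_b-b\nabla\varphi_a+\varphi_a\nabla b-\varphi_b\nabla a-\varphi_a\nabla\varphi_b+\varphi_b\nabla\varphi_a .$$
By (3.1), $u_{a,b}=O(|x|^{-1})$ and $\nabla u_{a,b}=O(|x|^{-2})$, so $u_{a,b}\in\dot H^1$.

Finally, all vector fields $u,z\in\dot H^1$ satisfy
$$\int\nabla u:\nabla z=\int\operatorname{curl}u\cdot\operatorname{curl}z+\int\operatorname{div}u\,\operatorname{div}z ,\tag{3.3}$$
by integration by parts and density of $C_c^\infty$. This gives (3.2). ∎

The constants implicit in (3.1) depend on $B$, but they serve only to show that $u_{a,b}$ is admissible. The quantitative input is Lemma 4.1 below, which states that for every $x\in\Omega$,
$$w_a(x)=0\quad\Longrightarrow\quad|\nabla w_a(x)|\le|\nabla a| .\tag{3.4}$$

### 3.1 Proof of the first item

Let $\varepsilon>0$. By Lemma 4.2 below, there is a smooth body $B$ containing $K$ in its interior such that $v=w_1=1-\varphi_1$ satisfies
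$$\int|\nabla v|^2\le\operatorname{cap}K+\varepsilon .$$
The strong maximum principle gives $v>0$ in $\Omega$. For $x\in\Omega$, define a linear map $Z(x)$ on $\mathbb R^3$ by
$$Z(x)e=\nabla w_b(x)-\frac{w_b(x)}{v(x)}\nabla v(x),\qquad\text{where }b(y)=e\cdot y .$$

Fix $x$ and $e$, and let $c$ be the number $w_b(x)/v(x)$. The function $w_{b-c}=w_b-cv$ vanishes at $x$, and its gradient there is $Z(x)e$. Thus (3.4) gives
$$|Z(x)e|\le|e|\qquad\text{for all }x\in\Omega,\ e\in\mathbb R^3 .\tag{3.5}$$

The field $u_{1,b}$ equals $e$ on $B$, hence near $K$. Since $\nabla v\times\nabla w_b=\nabla v\times Ze$ in $\Omega$, Proposition 3.1 and (3.5) yield
$$e\cdot R_Ke\le4\int_\Omega|\nabla v\times Ze|^2\le4|e|^2(\operatorname{cap}K+\varepsilon).\tag{3.6}$$

For the trace, note that the matrix of the map $z\mapsto\nabla v\times z$ has Frobenius norm $\sqrt2|\nabla v|$. Composing it with the contraction $Z$ does not increase this norm. Hence
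$$\sum_{i=1}^3|\nabla v\times Ze_i|^2\le2|\nabla v|^2 .$$
Summing the first inequality in (3.6) over $e=e_1,e_2,e_3$ gives $\operatorname{tr}R_K\le8(\operatorname{cap}K+\varepsilon)$. We conclude by letting $\varepsilon\to0$.

### 3.2 Proof of the second item

By Lemma 4.2, choose a smooth body $B$ containing $K$ in its interior such that
$$\int\big(|\nabla\varphi_{x_1}|^2+|\nabla\varphi_{x_2}|^2\big)\le\mathcal C_K(x_1)+\mathcal C_K(x_2)+\varepsilon .$$
The field $u_{x_1,x_2}$ equals $x_1e_2-x_2e_1$ on $B$. We claim that, away from $\partial B$,
$$\big|e_1\times e_2-\nabla w_{x_1}\times\nabla w_{x_2}\big|^2\le2\big(|\nabla\varphi_{x_1}|^2+|\nabla\varphi_{x_2}|^2\big).\tag{3.7}$$

In the interior of $B$ the claim reads $1\le4$. Now fix a point $p\in\Omega$. Both sides of (3.7) are unchanged if the pair $(x_1,x_2)$ is replaced by
$$a=x_1\cos\vartheta+x_2\sin\vartheta,\qquad b=-x_1\sin\vartheta+x_2\cos\vartheta .$$
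Choose $\vartheta$ so that $w_b(p)=0$. Then $|\nabla w_b(p)|\le1$ by (3.4). We write
$$\nabla a\times\nabla b-\nabla w_a\times\nabla w_b=\nabla a\times\nabla\varphi_b+\nabla\varphi_a\times\nabla w_b .$$
At $p$, the right side has norm at most $|\nabla\varphi_b|+|\nabla\varphi_a|$. This proves (3.7).

Inserting (3.7) into (3.2) and letting $\varepsilon\to0$, we obtain
$$\mathcal R_K(x_1e_2-x_2e_1)\le8\big(\mathcal C_K(x_1)+\mathcal C_K(x_2)\big).\tag{3.8}$$

In suitable Cartesian coordinates, every rigid motion is a screw motion $\ell=\ell'+\ell''$, with $\ell'=s(x_1e_2-x_2e_1)$ and $\ell''=he_3$. By (1.1), $\mathcal C_K(\ell)=\mathcal C_K(\ell')+\mathcal C_K(\ell'')$. Since $\mathcal R_K^{1/2}$ is a seminorm, item (i), (3.8) and the Cauchy–Schwarz inequality give
$$\mathcal R_K(\ell)\le\Big(\sqrt{8\,\mathcal C_K(\ell')}+\sqrt{4\,\mathcal C_K(\ell'')}\Big)^2\le12\,\mathcal C_K(\ell).$$

### 3.3 Proof of the third item

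We write the extensional flow as a sum of two fields that are linearly conjugate to rotations. Abbreviate $C_i=\mathcal C_K(x_i)$. For $t>1$ let
$$T=\operatorname{diag}(t,t^{-1},1),\qquad\widetilde K=T^{-1}K .$$
Then $\det T=1$, and both $T$ and $T^{-1}$ have operator norm $t$.

If $\varphi=x_1$ near $K$, then $t^{-1}\varphi(Ty)=y_1$ near $\widetilde K$. If $\varphi=x_2$ near $K$, then $t\varphi(Ty)=y_2$ near $\widetilde K$. Consequently,
$$\mathcal C_{\widetilde K}(y_1)\le C_1,\qquad\mathcal C_{\widetilde K}(y_2)\le t^4C_2 .$$

Let $\tilde u\in\dot H^1$ be divergence free with $\tilde u=y_2e_1-y_1e_2$ near $\widetilde K$. The field $u(x)=T\tilde u(T^{-1}x)$ is divergence free and satisfies $\int|\nabla u|^2\le t^4\int|\nabla\tilde u|^2$. Near $K$ it equals
$$\ell_+=t^2x_2e_1-t^{-2}x_1e_2 .$$
Applying (3.8) to the compact set $\widetilde K$, we find
$$\mathcal R_K(\ell_+)\le8t^4(C_1+t^4C_2).$$
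Exchanging the first two coordinates shows that $\ell_-=t^2x_1e_2-t^{-2}x_2e_1$ satisfies
$$\mathcal R_K(\ell_-)\le8t^4(C_2+t^4C_1).$$
Since $\ell_++\ell_-=(t^2-t^{-2})(x_2e_1+x_1e_2)$, it follows that
$$\mathcal R_K(x_2e_1+x_1e_2)\le\frac{2\mathcal R_K(\ell_+)+2\mathcal R_K(\ell_-)}{(t^2-t^{-2})^2}\le\frac{16\,t^4(1+t^4)}{(t^2-t^{-2})^2}\,(C_1+C_2).$$
For $t^4=3$ the constant equals $144$. ∎

## 4 Auxiliary results

We use the following theorem of Alt, Caffarelli and Friedman ([ACF84, Lemma 5.1], see also [CS05, Chapter 12]), stated here in dimension three.

**Monotonicity formula.** *Let $g_1,g_2$ be nonnegative Lipschitz subharmonic functions in a ball $B_\rho(p)\subset\mathbb R^3$. Suppose that $g_1g_2=0$ and $g_1(p)=g_2(p)=0$. Then*
$$J(r)=\prod_{i=1}^2\frac1{r^2}\int_{B_r(p)}\frac{|\nabla g_i(x)|^2}{|x-p|}\,dx$$
*is nondecreasing on $(0,\rho)$.*

Its use for gradient bounds on a nodal set is classical in two-phase free boundary problems. Here we compare the scales $0$ and $\infty$.

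**Lemma 4.1.** *Let $B$ be a smooth body and $a$ a scalar affine function. If $p\in\Omega$ and $w_a(p)=0$, then $|\nabla w_a(p)|\le|\nabla a|$.*

*Proof.* Let $g_1=\max(w_a,0)$ and $g_2=\max(-w_a,0)$. These functions are Lipschitz and nonnegative. Each is harmonic on the open set where it is positive, because that set is contained in $\Omega$. At its zeros it satisfies the sub-mean value inequality trivially. Thus both functions are subharmonic on all of $\mathbb R^3$, and $J$ is nondecreasing on $(0,\infty)$.

Put $W_r(y)=w_a(p+ry)/r$. A change of variables gives
$$J(r)=\int_{\{|y|<1,\ W_r>0\}}\frac{|\nabla W_r|^2}{|y|}\,dy\ \cdot\int_{\{|y|<1,\ W_r<0\}}\frac{|\nabla W_r|^2}{|y|}\,dy .$$
The gradients $\nabla W_r$ are bounded uniformly in $r$. For every $y\neq0$ we have $W_r(y)\to m\cdot y$ and $\nabla W_r(y)\to m$, where

- $m=\nabla w_a(p)$ as $r\to0$, because $w_a$ is smooth near $p$ and vanishes there;
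- $m=\nabla a$ as $r\to\infty$, by (3.1).

The integral of $1/|y|$ over half of the unit ball is $\pi$. By dominated convergence, $J(r)\to\pi^2|m|^4$ in both cases, including when $m=0$. Monotonicity now gives
$$\pi^2|\nabla w_a(p)|^4\le\pi^2|\nabla a|^4 .\qquad∎$$

**Lemma 4.2.** *Let $K$ be nonempty and compact, let $a_1,\dots,a_n$ be scalar affine functions, and let $\varepsilon>0$. There is a smooth body $B$ containing $K$ in its interior such that*
$$\int|\nabla\varphi_{a_j}|^2\le\mathcal C_K(a_j)+\varepsilon\qquad\text{for }1\le j\le n .$$

*Proof.* Choose $\psi_j\in\dot H^1$ with $\int|\nabla\psi_j|^2\le\mathcal C_K(a_j)+\varepsilon$ and $\psi_j=a_j$ in a common open neighbourhood $O$ of $K$. Take $\chi\in C_c^\infty(O)$ equal to one on $K$, and a regular value $s\in(0,1)$ of $\chi$. Let $L=\{\chi\ge s\}$, and let $B$ be the union of $L$ with the bounded components of its complement. Then $B$ is a smooth body containing $K$ in its interior.

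The function $\varphi_{a_j}$ agrees with $\psi_j$ on $L$. It is harmonic in every component of $\mathbb R^3\setminus L$, since affine functions are harmonic. Dirichlet's principle gives $\int|\nabla\varphi_{a_j}|^2\le\int|\nabla\psi_j|^2$. ∎

The last lemma is a classical lower bound of the type found in [We72]. We include its proof for completeness.

**Lemma 4.3.** *If $\operatorname{cap}K>0$, then $\operatorname{tr}R_K^{-1}\le2/\operatorname{cap}K$.*

*Proof.* Write $c=\operatorname{cap}K$. Let $\varphi$ be the element of least norm in the closure of $\{\psi\in\dot H^1:\psi=1\text{ near }K\}$. Then $\int|\nabla\varphi|^2=c$. By orthogonality,
$$\int\nabla\psi\cdot\nabla\varphi=sc$$
whenever $\psi\in\dot H^1$ equals the constant $s$ near $K$.

Let $e\in\mathbb R^3$ and $V=R_K^{-1}e$. If $u$ is admissible for $\mathcal R_K(V)$, then (3.3) gives
$$c\,V\cdot e=\int\nabla u:\nabla(\varphi e)=\int\operatorname{curl}u\cdot(\nabla\varphi\times e).$$
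We apply the Cauchy–Schwarz inequality and take the infimum over $u$. Since $\mathcal R_K(V)=V\cdot e$, this yields
$$c^2\,e\cdot R_K^{-1}e\le\int|\nabla\varphi\times e|^2 .$$
Summing over an orthonormal basis gives $c^2\operatorname{tr}R_K^{-1}\le2c$. ∎
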